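\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\calclayout

\newtheorem{dummy}{anything}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cord}{Corollary D}
\newtheorem*{thme}{Theorem E}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{corollary}[dummy]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}
\newtheorem*{question}{Question}
\newtheorem*{ncp}{Normal Complement Problem}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

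\title[Normal complements in modular group algebras]{Quotients of algebra groups and the modular Normal Complement Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$, we give finite $p$-groups $G$ of nilpotency class two which have no normal complement in the normalized unit group of $\bF_pG$. We solve the modular normal complement problem for groups with cyclic commutator subgroup when $p$ is odd, and for two-generator metabelian groups and groups of maximal class when $p\geq 5$. For $p \geq 5$, the smallest groups without a normal complement have order $p^5$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite $p$-group and $K$ a field of characteristic $p$. The units of augmentation one in $KG$ form a $p$-group $V(KG)$ containing $G$. A \emph{normal complement} to $G$ is a normal subgroup $N$ with $V(KG) = N\rtimes G$, or equivalently the kernel of a retraction $V(KG)\to G$. Such complements have been studied since the 1970's, largely as a way of recovering $G$ from its group algebra (see Dennis \cite{Dennis}, Johnson \cite{Johnson}, and the survey \cite{Margolis}).

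\begin{ncp}
Which finite $p$-groups $G$ have a normal complement in $V(\bF_pG)$?
\end{ncp}

The answer is positive for abelian groups, and for the unit groups of finite local $\bF_2$-algebras with residue field $\bF_2$ and their analogues $1+J$ at odd primes (see \cite{Johnson}, \cite{MoranTench}, \cite{Margolis}). Sandling \cite{Sandling} showed that it is positive for all groups of class two with elementary abelian commutator subgroup. In the other direction, Ivory \cite{Ivory} showed that the dihedral, semi-dihedral and quaternion groups of order $16$ have no normal complement. We have found no published negative example of odd order, and none of class two at any prime.

\smallskip
In this paper we obtain:
\begin{enumerate}
\item Groups of class two without a normal complement, for every prime (Theorem A).
\item A complete solution for groups with cyclic commutator subgroup, for $p$ odd (Theorem B).
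\item A complete solution for two-generator metabelian groups, and for groups of maximal class, for $p\geq 5$ (Theorem C and Corollary D).
\item An extension of Sandling's theorem to class three, for $p \geq 5$ (Theorem E).
\end{enumerate}

An \emph{algebra group} will mean a group $1+J$, where $J$ is a nilpotent associative $\bF_p$-algebra, not necessarily finite. Since $V(KG)$ is an algebra group, a group with a normal complement is a quotient of an algebra group. Most of our negative results exclude this weaker property, which passes to quotients.

\begin{remark}
The obstructions come from a three-term identity for commutators in $1+J$, of the kind satisfied by the Dennis--Stein symbols \cite{DennisStein}. The retractions are first constructed over the $p$-adic integers, and are then corrected by the integral logarithm of Oliver and Taylor \cite{Oliver}, \cite{Taylor} so that they descend to $\bF_pG$.
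\end{remark}

\noindent
{\bf Notation}: we write $(g,h) = g^{-1}h^{-1}gh$ and $(g,h,k) = ((g,h),k)$ in a group, and $[a,b] = ab-ba$ in an algebra. The Frattini subgroup is $\Phi(G)$, the lower central series is $\gamma_i(G)$, and $G' = \gamma_2(G)$.

\subsection{Results for groups of class two}

\begin{thma}
Let $G$ be a finite $p$-group with a two-generator quotient $Q$ of class two. Suppose that $|Q'|\geq p^2$ if $p$ is odd, and $|Q'|\geq 2^6$ if $p=2$. Then $G$ is not a quotient of an algebra group. In particular, $G$ has no normal complement in $V(KG)$, for any field $K$ of characteristic $p$.
\end{thma}

For example, one can take the Heisenberg group over $\bZ/p^2$ for $p$ odd, and over $\bZ/64$ for $p=2$. We have not tried to optimize the bound at $p=2$.

\begin{remark}
These examples are purely modular: metabelian groups of odd order do have normal complements in the normalized units of $\bZ G$, by Cliff, Sehgal and Weiss \cite{CSW}.
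\end{remark}

\subsection{Results for cyclic commutator subgroups}
The next result covers all metacyclic $p$-groups of odd order.

\begin{thmb}
Let $p$ be odd, and let $G$ be a finite $p$-group with $G'$ cyclic. Then $G$ has a normal complement in $V(\bF_pG)$ if and only if $|G'|\leq p$.
\end{thmb}

\subsection{Results for two-generator groups}
Let $p\geq 5$, and let $G=\la a,b\ra$ be a $p$-group of class four such that $G'$ has exponent $p$. Put $c = (a,b)$. As we recall in Section \ref{sec:existence}, the formula
$$q_G(u,v) = (c,u,v)$$
defines a symmetric bilinear map on the plane $G/\Phi(G)$, whose values generate $\gamma_4(G)$. Up to a scalar, it is independent of the generators. We call $G$ \emph{exceptional} if $|\gamma_4(G)|=p$ and $q_G$ is non-degenerate.

\begin{thmc}
Let $p\geq 5$, and let $G$ be a two-generator metabelian finite $p$-group. The following are equivalent:
\begin{enumerate}
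\item $G$ has a normal complement in $V(\bF_pG)$;
\item $G$ is a quotient of an algebra group;
\item $G'$ has exponent at most $p$, and $G$ either has class at most three or is exceptional.
\end{enumerate}
\end{thmc}

\begin{cord}
Let $p\geq 5$. A $p$-group of maximal class has a normal complement in $V(\bF_pG)$ if and only if its order is at most $p^4$. The least order of a $p$-group without a normal complement is $p^5$.
\end{cord}

\begin{remark}
Tuzzolo \cite{Tuzzolo} has recently proved that groups of exponent $p$ and class less than $p$ are determined by their group algebras over $\bF_p$. Corollary D shows that such groups need not have a normal complement.
\end{remark}

\subsection{Results on the existence of complements}
In the first two cases below there is no restriction on the number of generators or on the exponent of $G$. The first case is due to Sandling, and is included because the same proof covers it.

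\begin{thme}
Let $p$ be odd, and let $G$ be a finite $p$-group such that $G'$ has exponent at most $p$. Then $G$ has a normal complement in $V(\bF_pG)$ in each of the following cases:
\begin{enumerate}
\item $G$ has class at most two;
\item $p\geq 5$ and $G$ has class three;
\item $p\geq 5$ and $G$ is exceptional.
\end{enumerate}
\end{thme}

We do not obtain a classification for arbitrary $p$-groups. Some of the remaining cases are listed at the end of Section \ref{sec:metabelian}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Commutators in quotients of algebra groups}\label{sec:comm}

In this section $p$ is any prime, and $\rho\colon 1+J\to Q$ is a surjection from an algebra group onto a non-abelian finite $p$-group. We put
$$\wh a = \rho(1+a) \quad\text{for } a\in J, \qquad Q_i = \rho(1+J^i).$$
We will use the following standard facts.
\begin{itemize}
\item $(Q_i,Q_j)\subseteq Q_{i+j}$, and hence $\gamma_i(Q)\subseteq Q_i$.
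\item The map $a\mapsto \wh a$ induces an additive surjection $J^i/J^{i+1}\to Q_i/Q_{i+1}$.
\item If $a\in J^i$ and $b\in J^j$, then $(\wh a,\wh b)\equiv \rho(1+[a,b])$ modulo $Q_{i+j+1}$.
\item The $p$-th power of an element of $Q_i$ lies in $Q_{pi}$, since $(1+a)^p = 1+a^p$.
\end{itemize}

\begin{definition}
The \emph{depth} of $\rho$ is the largest integer $n$ such that $Q_n\not\subseteq Z(Q)$.
\end{definition}

We write the values of the following pairing additively. Part (i) is also a consequence of Halasi's commutator theorem \cite{Halasi}.

\begin{lemma}\label{lem:tau}
Let $n$ be the depth of $\rho$.
\begin{enumerate}
\item If $i+j\geq n+2$, then $(Q_i,Q_j)=1$.
\item If $i+j=n+1$, then $\tau(a,b) = (\wh a,\wh b)$ defines a bi-additive map
$$\tau\colon J^i/J^{i+1}\times J^j/J^{j+1}\to Z(Q).$$
It satisfies $\tau(a,b)=-\tau(b,a)$, and $\tau(w^i,w^j)=0$ for all $w\in J$.
\item If $a\in J^i$, $b\in J^j$ and $c\in J^l$, with $i+j+l=n+1$, then
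$$\tau(a,bc)+\tau(b,ca)+\tau(c,ab)=0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $a,b\in J$, put $u=1+a$ and $v=1-b$. Then $1+ab=u-av$ and $1+ba=u-va$. Since $au=ua$, we get
$$(1+ab)\,v^{-1}u = uv^{-1}u-au = uv^{-1}(1+ba),$$
and therefore
\begin{equation}\label{eq:swap}
1+ab = uv^{-1}(1+ba)\,u^{-1}v .
\end{equation}

Let $m\geq n+1$, and suppose that $(Q_i,Q_j)=1$ whenever $i+j\geq m+1$. This holds for large $m$, and we will argue by downward induction.

For $i+j=m$, the commutator map $Q_i\times Q_j\to Q_m\subseteq Z(Q)$ has central values, so it is a homomorphism in each variable. It is trivial on $Q_{i+1}\times Q_j$ and on $Q_i\times Q_{j+1}$. Hence it induces a bi-additive map $\tau$ on $J^i/J^{i+1}\times J^j/J^{j+1}$. This map is skew-symmetric, and $\tau(w^i,w^j)=0$ because $1+w^i$ and $1+w^j$ commute.

If $a\in J^i$ and $b\in J^j$, then $\rho(1+ba)$ is central. By \eqref{eq:swap},
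$$\rho(1+ab)\,\rho(1+ba)^{-1} = (\rho(u)^{-1},\rho(v)) = \tau(-a,-b) = \tau(a,b).$$
It follows that the sum in (iii), taken in total degree $m$, is the product
$$\rho(1+abc)\rho(1+bca)^{-1}\cdot\rho(1+bca)\rho(1+cab)^{-1}\cdot\rho(1+cab)\rho(1+abc)^{-1},$$
which is trivial.

Suppose now that $m\geq n+2$. We show by induction on $i$ that $\tau$ vanishes on $J^i\times J^{m-i}$. For $i=1$ this holds because $Q_{m-1}$ is central. For $i>1$, the space $J^i$ is spanned by the products $ab$ with $a\in J$ and $b\in J^{i-1}$, and
$$\tau(ab,c)=\tau(a,bc)+\tau(b,ca)=0 .$$
This completes the downward induction and proves (i). Parts (ii) and (iii) are the case $m=n+1$.
\end{proof}

\begin{corollary}\label{cor:depth}
Let $n$ be the depth of $\rho$, and let $1\leq r\leq n-1$. Then the groups $(Q_r,Q_{n+1-r})$ and $(Q_{r+1},Q_{n-r})$ are not both trivial. In particular, if $Q_2$ is abelian, then $n\leq 3$.
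\end{corollary}

\begin{proof}
Suppose that both groups are trivial. For $a\in J$, $b\in J^r$ and $c\in J^{n-r}$, we get $\tau(a,bc) = -\tau(b,ca)-\tau(c,ab)=0$. The products $bc$ span $J^n$, so $Q_n$ is central, which is a contradiction. If $Q_2$ is abelian and $n\geq 4$, then both groups are trivial for $r=2$.
\end{proof}

\section{The proof of Theorem A}\label{sec:classtwo}

\begin{definition}
We say that $\rho\colon 1+J\to Q$ has \emph{rank two} if the algebra $J$ is generated by two elements $x$ and $y$, and $Q$ is generated by $\wh x$, $\wh y$ and $Z(Q)$.
\end{definition}

This property is preserved when $Q$ is replaced by a non-abelian quotient. If a non-abelian group $Q=\la a,b\ra$ is a quotient of an algebra group, then we obtain a surjection of rank two by restricting to the subalgebra generated by elements $x$, $y$ with $\wh x=a$ and $\wh y=b$.

Throughout this section, $\rho$ has rank two and depth $n$. The vector space $E=J/J^2$ has dimension two, since $J$ is not commutative.

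\subsection{Depth three}

\begin{lemma}\label{lem:three}
Suppose that $Q_2$ is abelian.
\begin{enumerate}
\item If $n=3$, then $T(v_0,v_1,v_2,v_3)=\tau(v_0,v_1v_2v_3)$ is a non-zero $4$-linear map on $E$, and
\begin{equation}\label{eq:cyc}
T(v_0,v_1,v_2,v_3)=-T(v_1,v_2,v_3,v_0).
\end{equation}
\item If $p$ is odd and $(Q,Q_2)\subseteq Z(Q)$, then $n\leq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $T$ is non-zero because $Q_3$ is not central. For \eqref{eq:cyc}, apply Lemma \ref{lem:tau}(iii) with $a=v_0$, $b=v_1$ and $c=v_2v_3$. The term $\tau(v_2v_3,v_0v_1)$ vanishes because $Q_2$ is abelian.

In part (ii), Corollary \ref{cor:depth} leaves only $n=3$ to exclude. In that case $\rho(1+[v_1,v_2v_3])$ lies in $(Q,Q_2)\,Q_4\subseteq Z(Q)$. Hence $T$ is invariant under cyclic permutation of its last three variables. Together with \eqref{eq:cyc}, this gives
$$T(v_0,v_1,v_2,v_3)=-T(v_1,v_0,v_2,v_3).$$
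So $T$ changes sign under an adjacent transposition and under the standard $4$-cycle. These two odd permutations generate $S_4$, and $p$ is odd, so $T$ is alternating. Since $\dim E=2$, we get $T=0$, a contradiction.
\end{proof}

\subsection{The image of $1+J^2$}

\begin{proposition}\label{prop:linear}
Let $M=\Phi(Q)Z(Q)$. If $p$ is odd, then $Q_2\subseteq M$. If $p=2$, then $Q_4\subseteq M$.
\end{proposition}

\begin{proof}
Choose a normal subgroup $N$ of $Q$ which has index $p$ in $Q'$. The central quotient of $Q/N$ is elementary abelian of order $p^2$. The preimage of $Z(Q/N)$ contains $M$, and $|Q:M|\leq p^2$, so this preimage equals $M$. We may therefore assume that $|Q'|=p$ and $M=Z(Q)$. The commutator makes $Q/Z(Q)$ a symplectic plane over $Q'\cong\bF_p$.

There is nothing to prove if $n=1$, so suppose that $n\geq 2$. By Lemma \ref{lem:tau}(i), the image of $Q_2$ in this plane is orthogonal to the non-zero image of $Q_n \subseteq Q_2$. Hence the image of $Q_2$ is a line, and $Q_2$ is abelian. Corollary \ref{cor:depth} gives $n\leq 3$, which is the assertion for $p=2$.

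If $p$ is odd, then $n=2$ by Lemma \ref{lem:three}(ii). Choose a non-central element $g\in Q_2$, and define a linear form $\ell$ and a bilinear form $B$ on $E$ by
$$\ell(v)=(\wh v,g)\in Q'\cong\bF_p, \qquad \rho(1+vw)\equiv g^{B(v,w)} \pmod{Z(Q)}.$$
These are well defined because $Q_2$ is abelian and $Q_3$ is central. Both are non-zero. The form $B$ is symmetric, since $\rho(1+[v,w])\in Q'Q_3\subseteq Z(Q)$. Now
$$0=\tau(w,w^2)=\ell(w)B(w,w) \qquad\text{for all } w\in E.$$
Thus the binary quadratic form $B(w,w)$ vanishes on at least $p\geq 3$ lines, so it is zero. As $B$ is symmetric and $p$ is odd, $B=0$. This contradiction shows that $n=1$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
If $p$ is odd and $Q'$ is cyclic, then $|Q'|=p$.
\end{proposition}

\begin{proof}
Otherwise we can pass to a quotient with $|Q'|=p^2$. Let $P\subset Q'$ be the subgroup of order $p$, which is central. The group $M=\Phi(Q)Z(Q)$ is central modulo $P$, since $|(Q/P)'|=p$. Hence, for each $m\in M$, the map $g\mapsto (m,g)$ is a homomorphism $Q\to P$. It is trivial on $\Phi(Q)$ and on $Z(Q)$, so $M$ is abelian.

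By Proposition \ref{prop:linear} we have $Q_2\subseteq M$, and Lemma \ref{lem:three}(ii) shows that $Q_3$ is central. In particular, $\wh x^{\,p}\in Q_p$ is central. On the other hand, $c=(\wh x,\wh y)$ generates $Q'$, and conjugation by $\wh x$ raises $c$ to a power $t\equiv 1\pmod p$. Therefore
$$(\wh x^{\,p},\wh y)=c^{1+t+\dots+t^{p-1}}=c^p\neq 1,$$
which is a contradiction.
\end{proof}

\begin{proof}[The proof of Theorem A]
If $G$ is a quotient of an algebra group, then there is a surjection $\rho$ of rank two onto $Q$. The group $Q'$ is cyclic, so Proposition \ref{prop:cyclic} settles the case of odd $p$.

Let $p=2$. For $1\leq s\leq 6$, let $Q(s)$ be the quotient of $Q$ by $(Q')^{2^s}$, and let $n_s$ be the depth of the induced surjection onto $Q(s)$. The group $A_s=Q(s)/Z(Q(s))$ is isomorphic to $(\bZ/2^s)^2$, and the commutator is the determinant pairing on $A_s$. For $t\leq s$, the kernel of $A_s\to A_t$ is $2^tA_s$. Proposition \ref{prop:linear} gives $n_1\leq 3$.

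We claim that $n_s\leq n_{s-1}+4$ for $s \geq 2$. Suppose instead that $n=n_s\geq n_{s-1}+5$. Then $Q_4$ maps into $2A_s$, and $Q_{n-4}$ maps into $2^{s-1}A_s$. So the images of $Q_4$ and $Q_{n-4}$ in $Q(s)$ commute. This contradicts Corollary \ref{cor:depth} for $Q(s)$, with $r=4$.

It follows that $n_6\leq 23$. But $\wh x^{\,32}$ lies in $Q_{32}$ and is not central in $Q(6)$, so $n_6\geq 32$.
\end{proof}

\section{The proof of Theorem E}\label{sec:existence}

Let $p$ be odd, and put $m=\min(4,p-1)$. Throughout this section, $G$ is a finite $p$-group of class at most $m$, such that $G'$ has exponent at most $p$.

By the Lazard correspondence \cite{Lazard}, we can identify $G$ with a Lie ring $L$, with the group law given by the Baker--Campbell--Hausdorff formula
$$X*Y = X+Y+\tfrac12[X,Y]+\tfrac1{12}\big([X,[X,Y]]+[Y,[Y,X]]\big)-\tfrac1{24}[Y,[X,[X,Y]]].$$
For $p=3$ the terms of degree greater than two are omitted. Powers in $G$ correspond to multiples in $L$, and the centres and lower central series agree. Our assumption on $G'$ says that $[pL,L]=p[L,L]=0$, so $pL$ is central. The formula above gives
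\begin{equation}\label{eq:bch}
X*Y-Y*X=[X,Y]-\tfrac1{12}\,[[[X,Y],X],Y].
\end{equation}

Suppose that $G=\la a,b\ra$ has class four, and let $c=(a,b)$. Then $G'=\la c\ra\gamma_3(G)$ is abelian. Since $p$-th powers are central, $\Phi(G)$ is abelian as well. It is therefore a module over the abelian group $G/\Phi(G)$, and $q_G(u,v)$ is the image of $c$ under $(u-1)(v-1)$. This shows that $q_G$ is well defined and symmetric. It is bilinear, and its values generate $\gamma_4(G)$, because $\gamma_5(G)=1$.

\subsection{A retraction over the $p$-adic integers}
Let $I$ denote the augmentation ideal of $\bZ_pG$.

\begin{lemma}\label{lem:f}
In each case of Theorem E, there is a function $f\colon L\to L$ with the following properties.
\begin{enumerate}
\item $f(X*Y)-f(Y*X)=[f(X),f(Y)]$.
\item $f(X_0*\dots*X_m)$ is a sum of functions, each depending on at most $m$ of the variables $X_0,\dots,X_m$.
\item $f(tX)=tX+t^3g(X)$ for $t\in\bZ$, where $g(X)\in\gamma_3(L)$.
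\end{enumerate}
\end{lemma}

\begin{proof}
If the class is at most three, we take $f(X)=X$, and (i) follows from \eqref{eq:bch}.

Suppose that $G$ is exceptional. Let $C$ be the Lie bracket of the two generators, and let $z$ generate $\gamma_4(L)$. The plane $E=L/(pL+[L,L])$ carries a non-degenerate alternating form $\det$ and a non-degenerate symmetric form $q$, defined by
$$[X,Y]\equiv\det(X,Y)\,C \pmod{\gamma_3(L)}, \qquad [[C,X],Y]=q(X,Y)\,z.$$
The bracket $[C,X]$ depends only on the image of $X$ in $E$. Define a linear map $j\colon E\to E$ by $q(jX,Y)=\det(X,Y)$.

Since $q\neq 0$, we have $C\notin pL+\gamma_3(L)$. So there is an additive map $\kappa\colon L\to\bF_p$ with $\kappa(C)=1$ and $\kappa(\gamma_3(L))=0$. We set
$$f(X)=X+g(X), \qquad g(X)=\tfrac1{24}\,q(X,X)\big([C,jX]+\kappa(X)z\big).$$
Property (iii) is clear.

For (i), write $\delta=\det(X,Y)$. The elements $X*Y$ and $Y*X$ have the same image in $E$ as $X+Y$, and $\kappa(X*Y-Y*X)=\delta$. By \eqref{eq:bch},
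\begin{align*}
f(X*Y)-f(Y*X) &= [X,Y]-\tfrac1{12}\,\delta\,q(X,Y)z+\tfrac1{24}\,\delta\,q(X+Y,X+Y)z\\
&= [X,Y]+\tfrac1{24}\,\delta\,\big(q(X,X)+q(Y,Y)\big)z.
\end{align*}
This equals $[f(X),f(Y)]$, because $[g(X),Y]=\frac1{24}\delta\,q(X,X)z$ and $[X,g(Y)]=\frac1{24}\delta\,q(Y,Y)z$.

For (ii), the product $X_0*\dots*X_m$ is a linear combination of brackets of length at most $m$. In the exceptional case $m=4$. The image of the product in $E$ is the sum of the images of the $X_i$, and its value under $\kappa$ is $\sum_i\kappa(X_i)+\frac12\sum_{i<l}\det(X_i,X_l)$. So each term of $g(X_0*\dots*X_4)$ involves at most four variables.
\end{proof}

Let $e\colon\bZ_pG\to L$ be the $\bZ_p$-linear map which sends the group element $X$ to $f(X)$.

\begin{proposition}\label{prop:theta}
There is a retraction $\theta\colon 1+I\to G$ such that $\theta(\exp(py))=p\,e(y)$ for all $y\in I$.
\end{proposition}

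\begin{proof}
The ideal $I^{m+1}$ is spanned by the products $(g_0-1)\cdots(g_m-1)$, with $g_i \in G$. The value of $e$ on such a product is an alternating sum of values of $f(X_0*\dots*X_m)$, over all ways of replacing some of the variables by zero. This sum vanishes by Lemma \ref{lem:f}(ii). So $e$ is defined on $\mathfrak m=I/I^{m+1}$, and it is a homomorphism of Lie rings $\mathfrak m\to L$ by Lemma \ref{lem:f}(i).

Since $m<p$, the truncated logarithm is an isomorphism of groups $1+\mathfrak m\to(\mathfrak m,*)$. We define $\theta$ to be the composite
$$1+I\longrightarrow 1+\mathfrak m\xrightarrow{\ \log\ }(\mathfrak m,*)\xrightarrow{\ e\ }(L,*)=G.$$
The formula for $\theta(\exp(py))$ is immediate.

If $h\in G$ corresponds to $X\in L$, then $e(h^t)=f(tX)$. Hence $\theta(h)$ is obtained by applying $\sum_{i=1}^m(-1)^{i+1}\Delta^i/i$ to the polynomial $f(tX)$ and setting $t=0$, where $\Delta$ is the forward difference operator. On polynomials of degree at most $m$, this operation extracts the coefficient of $t$. Lemma \ref{lem:f}(iii) now gives $\theta(h)=X$. (If $p=3$, then $g=0$ and the polynomial is linear.)
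\end{proof}

\subsection{Descent to characteristic $p$}
The map $\theta$ need not be trivial on $1+pI$. We will cancel its values there by a central correction.

Let $\Cl(G)$ be the set of conjugacy classes of $G$, and write $y\mapsto\bar y$ for the projection $\bQ_pG\to\bQ_p[\Cl(G)]$. Let $\Psi$ be the linear endomorphism of $\bQ_p[\Cl(G)]$ induced by $h\mapsto h^p$.

\begin{theorem}[Oliver, Taylor; see {\cite[Theorems 2.8 and 6.2]{Oliver}}]\label{thm:OT}
For a finite $p$-group $G$, the formula
$$\Gamma(u)=\big(1-\tfrac1p\Psi\big)\,\overline{\log u}$$
defines a homomorphism $\Gamma\colon 1+I\to\bZ_p[\Cl(G)]$.
\end{theorem}

\begin{lemma}\label{lem:N}
There is a function $N\colon L\to pL$, constant on the conjugacy classes of $G$, such that $N(0)=0$ and
$$pN(X)-N(pX)=pX \qquad\text{for all } X\in L.$$
\end{lemma}

\begin{proof}
For $X\neq 0$, let $h(X)$ be the largest $i$ such that $X\in p^iL$. We construct $N(X)$ by induction on the order of $X$, subject to the additional condition
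\begin{equation}\label{eq:height}
N(X)\equiv -h(X)\,X \pmod{p^{h(X)+1}L}.
\end{equation}
This condition implies that $N(X)\in pL$.

Let $X\neq 0$ and $h=h(X)$. We claim that
$$N(pX)+(h+1)\,pX\in p^{h+2}L.$$
This is clear if $pX=0$. If $h(pX)=h+1$, it is condition \eqref{eq:height} for $pX$. If $h(pX)\geq h+2$, then both terms lie in $p^{h+2}L$.

We can therefore write $N(pX)+(h+1)pX=pY$, where $Y\in p^{h+1}L$ is chosen to depend only on the pair $(h,pX)$. Then $N(X)=Y-hX$ satisfies \eqref{eq:height} and the required equation.

Finally, a non-central element $X$ has $h(X)=0$, so $N(X)$ depends only on $pX$. Since $pX$ is central, it is unchanged when $X$ is replaced by a conjugate.
\end{proof}

\begin{proof}[The proof of Theorem E]
Extend $N$ to a $\bZ_p$-linear map $\bZ_p[\Cl(G)]\to pL$, and define
$$\rho(u)=\theta(u)-N(\Gamma(u)), \qquad u\in 1+I.$$
This is a homomorphism $1+I\to G$, because $pL$ is central. The target of $\Gamma$ is torsion free, so $\Gamma$ vanishes on $G$. Hence $\rho$ restricts to the identity on $G$.

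The reduction map $1+I\to V(\bF_pG)$ is surjective. Its kernel is $1+pI$, which equals $\exp(pI)$ since $p$ is odd. For $y\in I$ we have $\Gamma(\exp(py))=p\bar y-\Psi\bar y$. If $y=h-1$, where $h\in G$ corresponds to $X \in L$, then
$$N(p\bar y-\Psi\bar y)=pN(X)-N(pX)=pX=pf(X)=p\,e(y).$$
By linearity, $N(\Gamma(\exp(py)))=p\,e(y)$ for every $y\in I$. Proposition \ref{prop:theta} now shows that $\rho$ is trivial on $1+pI$. It therefore descends to a retraction $V(\bF_pG)\to G$.
\end{proof}

\section{Cyclic commutator subgroups}\label{sec:cyclic}

The following decomposition is well known (compare Cheng \cite{Cheng}). We include the short proof.

\begin{lemma}\label{lem:central}
Let $p$ be odd, and let $G$ be a finite $p$-group with $G'$ cyclic. Choose $a,b\in G$ such that $c=(a,b)$ generates $G'$, and let $H=\la a,b\ra$. Then $G=HC_G(H)$ and $|H:Z(H)|=|G'|^2$.
\end{lemma}

\begin{proof}
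Such elements exist because a cyclic $p$-group is generated by one member of any generating set. Conjugation by $b$ raises $c$ to a power $t\equiv 1\pmod p$, and
$$b^{-i}ab^i=a\,c^{1+t+\dots+t^{i-1}}.$$
Since $p$ is odd, these exponents represent every residue class modulo $|G'|$. So $\la b\ra$ acts transitively on $aG'$ by conjugation. Similarly, $\la a\ra$ acts transitively on $bG'$, and it fixes $a$.

Hence $H$ acts transitively on $aG'\times bG'$, and the stabilizer of the pair $(a,b)$ is $Z(H)$. The group $G$ acts on the same set, with stabilizer $C_G(H)$. Both assertions follow.
\end{proof}

\begin{proof}[The proof of Theorem B]
If $|G'|\leq p$, then $G$ has class at most two and Theorem E applies.

Conversely, let $\rho\colon V(\bF_pG)\to G$ be a retraction, and assume that $G$ is non-abelian. Take $H$ as in Lemma \ref{lem:central}, and put $C=C_G(H)$. The augmentation ideal $J$ of $\bF_pH$ is generated as an algebra by $a-1$ and $b-1$.

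The elements of $1+J$ commute with $C$, so $Q=\rho(1+J)$ centralizes $C$. Since $G=HC$, the centralizer of $C$ is $HZ(C)$, and $Z(C)$ is central in $G$. Thus
$$H\subseteq Q\subseteq HZ(G).$$
It follows that $\rho\colon 1+J\to Q$ has rank two, and that $Q'=G'$. Proposition \ref{prop:cyclic} gives $|G'|=p$.
\end{proof}

\begin{example}
For $p$ odd, the metacyclic group
$$\la a,b \mid a^{p^3}=b^{p^2}=1,\ b^{-1}ab=a^{1+p}\ra$$
of order $p^5$ has no normal complement.
\end{example}

\section{Two-generator metabelian groups}\label{sec:metabelian}

In this section $p\geq 5$, the group $Q=\la\wh x,\wh y\ra$ is metabelian and non-abelian, and $\rho\colon 1+J\to Q$ has rank two. We write $\Phi=\Phi(Q)$ and $\gamma_i=\gamma_i(Q)$.

Since $Q$ is non-abelian and has two generators, $Z(Q)\subseteq\Phi$. So $Q_2\subseteq\Phi$ by Proposition \ref{prop:linear}. As $Q/Q_2$ is elementary abelian, we have $Q_2=\Phi$, and we can identify $E=J/J^2$ with $Q/\Phi$.

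\subsection{Bounding the class}

\begin{proposition}\label{prop:classfour}
The group $\Phi$ is abelian and $Q_4$ is central. Moreover, $Q$ has class at most four and $Q'$ has exponent $p$.
\end{proposition}

\begin{proof}
Let $P$ be the subgroup generated by the $p$-th powers, so that $\Phi=PQ'$ and $P\subseteq Q_p\subseteq Q_4$. Put $R=(P,Q)$.

In the quotient $Q/\Phi'$, the image of $Q_2$ is abelian. By Corollary \ref{cor:depth}, the image of $Q_4$ is central there. Hence $R\subseteq\Phi'$.

Let $R_1=(R,Q)R^p$. For $u\in P$, the map $g\mapsto(u,g)$ is a homomorphism from $Q$ to the central elementary abelian subgroup $R/R_1$ of $Q/R_1$. It is therefore trivial on $\Phi$. So $P$ centralizes $\Phi$ modulo $R_1$. Since $Q'$ is abelian, it follows that $\Phi'\subseteq R_1$.

We now have $R\subseteq(R,Q)R^p$, which forces $R=1$ in a finite $p$-group. Thus $\Phi'=1$, and Corollary \ref{cor:depth} shows that $Q_4$ is central. In particular, $Q$ has class at most $4<p$. In the corresponding Lie ring $L$, the subgroup $pL$ is central, so $p[L,L]=0$.
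\end{proof}

\subsection{The groups of class four}

\begin{proposition}\label{prop:exceptional}
If $Q$ has class four, then $Q$ is exceptional.
\end{proposition}

\begin{proof}
The depth is three, since $\gamma_3\subseteq Q_3$ is not central and $Q_4$ is central. Let $c=(\wh x,\wh y)$, and write $q=q_Q$ additively. Let $\det$ be the determinant on $E$ in the basis $x,y$.

We first note that $Q_3\subseteq\gamma_3Z(Q)$. Indeed, $Q_3\subseteq\Phi=\la c\ra\gamma_3Z(Q)$. Both $Q_3$ and $\gamma_3Z(Q)$ lie in the second centre of $Q$, whereas $c$ has order $p$ and does not. It follows that every element of $Q_3$ is congruent modulo $Z(Q)$ to $(c,u)$, for some $u\in E$.

For $v,w\in E$, we compute the commutator $(\wh v,\wh w,\wh w,\wh w)$ in two ways. Since $(\wh v,\wh w)\equiv c^{\det(v,w)}$ modulo $\gamma_3$, it equals $\det(v,w)\,q(w,w)$. On the other hand,
$$(\wh v,\wh w,\wh w)\equiv\rho(1+vw^2-2wvw+w^2v)\pmod{Q_4}.$$
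Let $T$ be the map of Lemma \ref{lem:three}, and put $t=T(v,w,w,w)=\tau(v,w^3)$. By \eqref{eq:cyc},
$$T(w,w,w,v)=-t,\qquad T(w,w,v,w)=t,\qquad T(w,v,w,w)=-t.$$
Hence
$$\det(v,w)\,q(w,w)=-\tau(w,\,vw^2-2wvw+w^2v)=4t.$$

Now fix $w$, and choose $u_0\in E$ such that $\rho(1+w^3)\equiv(c,u_0)$ modulo $Z(Q)$. Then $t=-q(u_0,v)$. With $u=4u_0$, we obtain
\begin{equation}\label{eq:polar}
q(u,v)=\det(w,v)\,q(w,w) \qquad\text{for all } v\in E.
\end{equation}

Since $q$ is symmetric and non-zero, we can choose $w$ with $q(w,w)\neq 0$. By \eqref{eq:polar}, we have $u\neq 0$ and $q(u,w)=0$. So $u$ is not a multiple of $w$, and $\{u,w\}$ is an orthogonal basis of $E$. Finally, $q(u,u)=\det(w,u)\,q(w,w)$ is a non-zero multiple of $q(w,w)$. Therefore $\gamma_4$ is generated by $q(w,w)$, and $q$ is non-degenerate.
\end{proof}

\begin{proof}[The proof of Theorem C]
Condition (i) implies (ii), because $V(\bF_pG)$ is an algebra group. If $G$ is abelian, then (iii) holds trivially. Otherwise, (ii) implies (iii) by Propositions \ref{prop:classfour} and \ref{prop:exceptional}. Theorem E shows that (iii) implies (i).
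\end{proof}

\begin{proof}[The proof of Corollary D]
Let $|G|\leq p^4$. Then $G$ has class at most three and $|G'|\leq p^2$. If $G'$ were cyclic of order $p^2$, then Lemma \ref{lem:central} would give a subgroup $H$ with $|H:Z(H)|=p^4$, which is impossible. So $G'$ has exponent at most $p$, and $G$ has a normal complement by Theorem E.

Suppose that $G$ has maximal class and order at least $p^5$. Then $Q=G/\gamma_5(G)$ is a two-generator group of class four, and is therefore metabelian. Since $\gamma_3(Q)/\gamma_4(Q)$ has order $p$, there is a non-zero $u\in Q/\Phi(Q)$ with $(c,u)\in\gamma_4(Q)$. So either $Q'$ has exponent greater than $p$, or $q_Q$ is degenerate. By Theorem C, the group $Q$ is not a quotient of an algebra group, and hence $G$ has no normal complement. Groups of maximal class and order $p^5$ exist, so the last assertion follows.
\end{proof}

\begin{example}
Let $F$ be the free two-generator group of exponent $p\geq 5$ and class four. The map $q_F$ identifies $\gamma_4(F)$ with the symmetric square of $F/\Phi(F)$. The subgroups of index $p$ in $\gamma_4(F)$ therefore correspond to non-zero binary quadratic forms, up to scalars. The corresponding quotient of $F$ has order $p^6$, and it has a normal complement exactly when the form is non-degenerate. The group $F$ itself has none.
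\end{example}

\begin{question}
The following cases are not settled here.
\begin{enumerate}
\item For $p\geq 5$, which two-generator groups of class at least five have a normal complement? By Theorem C, the largest metabelian quotient of such a group must be exceptional.
\item Which $3$-groups of class three have a normal complement?
\item What is the optimal bound in Theorem A for $p=2$?
\end{enumerate}
\end{question}

\end{document}
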